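# POSSIBLE JACOBIANS OF MEROMORPHIC CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four arithmetical conditions decide which contact structures occur for two curves together with their jacobian, provided the two curves do not both have order zero at a node of their tree. The proviso is automatic for analytic curves and for derivatives.

## Section 1: Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $R=k((X))[Y]$ be the ring of meromorphic curves. For $F,G$ in $R$ or in $k[[X,Y]]$, write $J(F,G)=F_XG_Y-F_YG_X$. We ask how $J(F,G)$ can factor when the contact structure of $F$ and $G$ is given.

Abhyankar and Assi [AA, Theorem (JF1)] found the degrees of the factors of $J(F,G)$ belonging to those buds of the tree of $FG$ at which $G$ has no root and has nonzero strength; see also [As]. Kuo and Parusiński [KP] extended the count to the whole non-collinear part of the tree. They also showed that, on the collinear part, the tree does not determine where the roots of the jacobian leave it. For analytic germs, Maugendre [Ma], Michel [Mi] and Cherik [Ch] restricted the position of the jacobian in the resolution graph. For the derivative $F_Y$, the contacts with $F$ are known [KL, Me, AA], but the singularity of $F_Y$ itself can vary. It has been described for generic branches [Ca] and in particular equisingularity classes [HHI].

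We determine which of the remaining candidates occur. To a triple $(F,G,H)$ we attach its *type*, which records the multiplicities, characteristic exponents and mutual contacts of all the irreducible factors. Theorem (JT1) says that this is the type of some $(\tilde F,\tilde G,J(\tilde F,\tilde G))$ if and only if four explicit conditions hold. For analytic curves there is no further hypothesis. For meromorphic curves, sufficiency assumes that the strengths of $F$ and $G$ do not both vanish at a node of the tree of $FG$. Multiple factors and common factors are allowed. For derivatives we get Theorem (DT1), which says that the Kuo–Lu count is the only restriction on the type of $(F,F_Y)$.

The method is to put $(F,G)$ in normal form at the crossings of a resolution and, conversely, to glue normal forms together. The one-variable input is a theorem of Song and Xu [SX]. Our first condition, and the differential behind the third, are essentially in [KP]. The fourth condition is not local. It is analogous to the global residue condition of [BCGGM, MUW], and the gluing is in the spirit of [ABBR]. Sections 2 and 3 give the definitions, Section 4 proves necessity, Sections 5 and 6 prove sufficiency, and Sections 7 and 8 contain the theorems.

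The excluded nodes give curves of asymptotic values of the map $(F,G)$. At such nodes our conditions remain necessary but are not sufficient; see (JT5). In particular, we make no claim about the plane Jacobian Conjecture.

## Section 2: Diagrams

We consider triples $(F,G,H)$ of nonzero elements in two settings.

- In the **meromorphic setting**, $F,G,H\in R$ and $FG\notin k((X))$. The surface $M_0$ is the projective $Y$-line over $k[[X]]$, and $D_0=\{X=0\}\cup\{Y=\infty\}$.
- In the **analytic setting**, $F,G,H\in k[[X,Y]]$ and $F,G$ are nonunits. Here $M_0=\operatorname{Spec}k[[X,Y]]$ and $D_0$ is the origin.

A **resolution** is a finite sequence of point blowups $M\to M_0$ such that the inverse image of $D_0\cup\{FGH=0\}$ is a normal crossings divisor $\bigcup E_i$. Its dual graph is a tree. The components which are projective lines are **vertices**, and the others are **arrows**. An **edge** $ij$ corresponds to a **corner** $E_i\cap E_j$, and we then write $j\sim i$. Put
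$$\Theta=\frac{H\,dX\wedge dY}{FG},\qquad v_i=(a_i,b_i)=(\operatorname{ord}_{E_i}F,\operatorname{ord}_{E_i}G),\qquad n_i=1+\operatorname{ord}_{E_i}\Theta .$$
For a vertex put $w_i=-E_i^2$. Intersecting $E_i$ with the divisors of $F$, $G$ and $\Theta$, and using adjunction, gives
$$\sum_{j\sim i}v_j=w_iv_i,\qquad \sum_{j\sim i}(n_j-1)=w_in_i-2. \tag{DG1}$$

The tree with the labels $v,n,w$ is a **diagram** of the triple. In the meromorphic setting we also mark the two components coming from $D_0$, and denote the marked arrow by $\infty$. Two triples have the same **type** if they have isomorphic diagrams. Blowups and blowdowns can be imitated, so such triples have all their diagrams in common. The type determines the factorizations of $F,G,H$, with all multiplicities, characteristic exponents and contacts.

We recall the standard dictionary between resolutions and Puiseux series (see [FJ, Chapters 4 and 6]) in the meromorphic setting. A **disc** of level $\lambda\in\mathbb Q$ is a set of Puiseux series $B=\{y:\operatorname{ord}(y-y_0)\ge\lambda\}$. Its **residue classes** are the sets $\{y:\operatorname{ord}(y-y_1)>\lambda\}$ with $y_1\in B$. The buds of [AA] correspond to conjugacy classes of discs.

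For $0\ne\Phi\in R$, let $N(\Phi,B)$ be the number of roots of $\Phi$ in $B$, counted with multiplicity. The **strength** $S(\Phi,B)$ is $\operatorname{ord}\Phi(X,y_0+cX^\lambda)$ for general $c$. It is a continuous piecewise linear function of $\lambda$ with left slope $N(\Phi,B)$.

Each vertex $i$ corresponds to the class of a disc $B_i$. Moving away from $\infty$ means passing to smaller discs, and the other arrows are the classes of roots of $FGH$. With $e_i=\operatorname{ord}_{E_i}X$ we have
$$\operatorname{ord}_{E_i}\Phi=e_iS(\Phi,B_i),\quad n_i=e_i\delta(B_i),\quad\text{where }\delta(B)=S(H,B)-S(FG,B)+\lambda+1. \tag{DG2}$$

A **limb** at $i$ is a connected component of the tree with $i$ removed. It is **ordinary** if its vertices, if any, can be blown down to a point where the surface and $E_i$ are smooth. In that case $e_i$ divides $e_l$ for every $l$ in the limb.

**(DG3)** The limbs at $i$ not containing $\infty$ come from nonconjugate residue classes of $B_i$, and at most one of them is not ordinary. If there is such a limb, its residue class is the only one stable under all conjugations preserving $B_i$.

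A **node** is the smallest disc containing some two distinct roots of $FG$. We call $(F,G)$ **tame** if we are in the analytic setting, or if no node $B$ has $S(F,B)=S(G,B)=0$.

A component is **null** if $v_i=0$. A **hinge** is a null vertex with exactly two non-null neighbours, whose remaining limbs are ordinary and consist of null components. These are its **side limbs**.

**Lemma (DG4).** *If $(F,G)$ is tame, then every null vertex is a hinge or lies in a side limb of a hinge.*

*Proof.* In the analytic setting there are no null vertices. In the meromorphic setting, both strengths are constant along a limb containing neither $\infty$ nor a root of $FG$. So it suffices to show that a null vertex $i$ is a hinge when $B_i$ contains a root of $FG$.

Since $B_i$ is not a node, all such roots lie in one residue class, which is therefore stable. By (DG3), all limbs except those towards these roots and towards $\infty$ are ordinary, and they are null. The two remaining neighbours are non-null, because $S(FG,\cdot)$ strictly increases along the path from $\infty$ to a root. ∎

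## Section 3: Residue Conditions

Let $\rho=(\rho_1,\dots,\rho_p)$ be nonzero rational numbers with sum zero. Let $m=(m_1,\dots,m_q)$, with $q\ge0$, be positive integers such that $\sum(m_b-1)=p-2$. Let $g$ be the positive generator of $\sum\mathbb Z\rho_a$, and put
$$\deg\rho=\frac1g\sum_{\rho_a>0}\rho_a .$$
We call $(\rho,m)$ **admissible** if $m_b\le\deg\rho$ for all $b$.

**Lemma (RC1)** (Song–Xu). *The pair $(\rho,m)$ is admissible if and only if there is a differential on $\mathbb P^1(\mathbb C)$ whose poles are simple with residues $\rho_1,\dots,\rho_p$, and which has orders $m_1-1,\dots,m_q-1$ at $q$ further distinct points.*

Such a differential has no other zeros. It equals $g\,d\log h_0$, where $h_0$ is a rational function of degree $\deg\rho$ with local degrees $m_b$ at the $q$ points. This proves "if", over any $k$. For $p>2$, the existence of $h_0$ is [SX, Theorem 1.1], applied after discarding the $m_b$ equal to $1$. For $p=2$ take $h_0=t$.

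**(RC2)** If only one $\rho_a$ is positive, or only one is negative, then $(\rho,m)$ is admissible, because $\deg\rho\ge p-1\ge m_b$.

Now fix a diagram. Put $\Delta_{ij}=a_ib_j-a_jb_i$, and call the edge $ij$ **flat** if $\Delta_{ij}=0$. On each rational line through the origin fix a primitive integer vector $(a,b)$. For $v_l$ on that line, define $z_l\in\mathbb Z$ by $v_l=z_l(a,b)$. Each of the following conditions presupposes the earlier ones.

**(C1)** *All $n_i\ge0$, and an edge $ij$ is non-flat if and only if $n_i=n_j=0$.*

**(C2)** *Every flat edge $ij$ with a non-null end satisfies $z_in_j\ne z_jn_i$.*

**(C3)** *At every vertex $i$ with $n_i=0$, the pair $(\rho,m)$ is admissible, where $\rho$ lists the nonzero $\Delta_{ij}$ and $m$ lists the $n_j$ for the flat edges $ij$.*

By (DG1) and (C1), this pair satisfies the two required identities. In particular, a vertex with $n_i=0$ is non-null.

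Call a vertex $i$ **collinear** if it is non-null and $n_i>0$. All its edges are then flat. Put
$$\alpha_i=n_i/z_i,\qquad \mu_{ij}=n_j-\alpha_iz_j .$$
By (C2) and (DG1),
$$\mu_{ij}\neq0,\qquad \sum_{j\sim i}(\mu_{ij}-1)=-2. \tag{RC3}$$

For $0\ne\alpha\in\mathbb Q$ we make three definitions.

- A vertex $l$ is **$\alpha$-high** if $0<\alpha z_l<n_l$.
- Two flat edges are **$\alpha$-linked** if they are equal, or are joined by a sequence of edges in which consecutive edges share an $\alpha$-high vertex.
- A flat edge is **$\alpha$-open** if, for every end $l$ of every edge $\alpha$-linked to it, $\alpha z_l$ is a nonnegative integer and $l$ is not a hinge.

A neighbour $j$ of a collinear vertex $i$ is **free** if $\mu_{ij}>0$ and $ij$ is $\alpha_i$-open. In that case $\mu_{ij}$ is an integer. Hence, by (RC3), so is
$$r_i=-\sum_{j\text{ not free}}\mu_{ij}.$$

**(C4)** *At every collinear vertex $i$ we have $r_i\ge0$, and $(\rho,m)$ is admissible. Here $\rho$ lists the $\mu_{ij}$ with $j$ not free, followed by $r_i$ copies of $1$, and $m$ lists the $\mu_{ij}$ with $j$ free.*

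When $r_i\ge0$, the two required identities follow from the definition of $r_i$ and from (RC3).

## Section 4: Corners

For each of the chosen vectors $(a,b)$, fix integers $a',b'$ with $aa'+bb'=1$, and put
$$Z=F^{a'}G^{b'},\qquad U=F^{-b}G^{a}.$$
The pairs $(F,G)$ and $(Z,U)$ determine each other, and $d\log Z\wedge d\log U=d\log F\wedge d\log G$. If $v_l=z_l(a,b)$, then $Z$ and $U$ have orders $z_l$ and $0$ along $E_l$.

At a corner $ij$ we use coordinates with $E_i=\{x=0\}$ and $E_j=\{y=0\}$, and we put $\omega=dx\wedge dy/xy$. The letter $\varepsilon$ stands for any unit. Thus
$$\Theta=\varepsilon x^{n_i}y^{n_j}\omega. \tag{CN1}$$
Any other point of a vertex $E_i$ can be treated in the same way, with $v_j=0$ and $n_j=1$.

In the rest of this Section, $H=J(F,G)\ne0$, so that $\Theta=d\log F\wedge d\log G$. Tameness is not assumed.

**Lemma (CN2).** *Conditions (C1), (C2) and (C3) hold. At a flat corner with a non-null end, there are formal coordinates and a constant $\kappa\ne0$ such that*
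$$Z=x^{z_i}y^{z_j},\qquad \log(U/\kappa)=\sum_\alpha c_\alpha x^{\alpha z_i}y^{\alpha z_j}+\varepsilon x^{n_i}y^{n_j}.$$
*The sum is over those $\alpha\ne0$ for which both exponents are nonnegative integers.*

*Proof.* At a corner, $F$ and $G$ are monomials times units. So $\Theta/\omega$ is a power series with constant term $\Delta_{ij}$, and (CN1) gives (C1).

At a flat corner with a non-null end, we make $Z$ a monomial by multiplying one coordinate by a unit. Let $\kappa$ be the value of the unit $U$, and write $\log(U/\kappa)=\sum u_{rs}x^ry^s$. Then
$$\Theta=\sum(z_is-z_jr)\,u_{rs}x^ry^s\,\omega .$$
By (CN1), the terms of $\log(U/\kappa)$ with $z_is\ne z_jr$ add up to $\varepsilon x^{n_i}y^{n_j}$. This gives (C2) and the normal form.

If $n_i=0$, the residue of $\Theta$ along $E_i$ is $d\log\big((G^{a_i}/F^{b_i})|_{E_i}\big)$. At the corner $ij$ it has order $n_j-1$ and residue $\Delta_{ij}$, and it has no other poles. So (RC1) gives (C3). ∎

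Fix such coordinates at each of these corners. We say that $\alpha$ **occurs** at the edge if $c_\alpha\ne0$.

**Lemma (CN3).** *If $\alpha$ occurs at an edge, then that edge is $\alpha$-open.*

*Proof.* Let $i$ be a collinear vertex. The function $U$ is a unit at every point of $E_i$, so it has a constant value $\kappa$ there. Let $\mathcal O$ be the completed local ring at the generic point of $E_i$. At each point of $E_i$ it embeds in $k((y))[[x]]$.

Suppose $W\in\mathcal O$ has order $s>0$ and satisfies $d\log Z\wedge dW=\Theta$, as $\log(U/\kappa)$ does. The form $\Theta/W=d\log Z\wedge d\log W$ has at most a simple pole along $E_i$, so $s\le n_i$. Its residue is $d\log\big((W^{z_i}/Z^s)|_{E_i}\big)$.

If $s<n_i$, this residue vanishes, so $(W^{z_i}/Z^s)|_{E_i}$ is a nonzero constant $c$. By Hensel's Lemma there is $P_s\in\mathcal O$ with $P_s^{z_i}=cZ^s$ such that $W-P_s$ has order greater than $s$. Since $d\log Z\wedge dP_s=0$, we can repeat the argument with $W-P_s$. We arrive at
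$$\log(U/\kappa)=\sum_{0<s<n_i}P_s+W_i,\qquad \operatorname{ord}W_i=n_i, \tag{CN4}$$
where each $P_s$ is zero or a $z_i$-th root of a constant multiple of $Z^s$.

At a corner $ij$, a nonzero $P_s$ becomes a nonzero constant times $x^{\alpha z_i}y^{\alpha z_j}$, with $\alpha=s/z_i$. Compare (CN4) with (CN2) modulo $x^{n_i}$. It follows that if $i$ is $\alpha$-high, then $\alpha$ occurs at all edges at $i$ or at none. So an exponent $\alpha$ occurring at one edge occurs at all $\alpha$-linked edges, and $\alpha z_l$ is a nonnegative integer at all their ends.

It remains to see that nothing occurs at an edge joining a hinge $i$ to a non-null neighbour. By (DG1), the two non-null neighbours have opposite vectors, so $U$ is again constant on $E_i$. Since $z_i=0<n_i$, putting $x=0$ in (CN2) shows that all $c_\alpha$ vanish. ∎

**Lemma (CN5).** *Condition (C4) holds.*

*Proof.* Let $i$ be collinear. With $W_i$ as in (CN4), put
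$$h=(W_i^{z_i}/Z^{n_i})|_{E_i},\qquad \eta=z_i^{-1}d\log h .$$
By (CN2), near the corner $ij$ we have $h=(c_{\alpha_i}+\varepsilon y^{\mu_{ij}})^{z_i}$, where $c_{\alpha_i}=0$ if $\alpha_i$ does not occur. At the other points of $E_i$ the same formula holds with exponent $1$ in place of $\mu_{ij}$. There are three cases.

- If $j$ is not free, then either $\mu_{ij}<0$ or, by (CN3), $c_{\alpha_i}=0$. So $\eta$ has residue $\mu_{ij}$.
- If $j$ is free, then $\eta$ has either residue $\mu_{ij}$ or order $\mu_{ij}-1$.
- At any other point, $\eta$ is regular or has residue $1$.

By the residue theorem, $r_i$ is the sum of the residues in the last two cases. Hence $r_i\ge0$. If there is a pole in those cases, then $r_i>0$, and so $1\in g\mathbb Z$.

Thus all residues lie in $g\mathbb Z$, and $\eta=g\,d\log h_0$ for a rational function $h_0$. Counting its poles gives $\deg h_0=\deg\rho$. At a free corner, the local degree of $h_0$ is either $\mu_{ij}$, or $\mu_{ij}/g$ with $g\le1$. In both cases $\mu_{ij}\le\deg\rho$. ∎

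## Section 5: Pieces

In this Section and the next, we fix a diagram of a triple with $(F,G)$ tame, and assume (C1) to (C4). We use it only as combinatorial data and work over $\mathbb C$. The letters $F,G,Z,U$ now denote functions to be constructed, and $\Theta=d\log F\wedge d\log G$.

Side limbs will be treated together with their hinges. The other vertices, and the edges with no end in a side limb, are called **main**. By (DG4), a main vertex has $n_i=0$, or is collinear, or is a hinge. Every main edge has a non-null end.

Let $\Lambda$ be the finite set of all $\alpha_i$. For a flat main edge put
$$A_{ij}=\{\alpha\in\Lambda:\ ij\text{ is }\alpha\text{-open, and }\alpha z_i<n_i\text{ or }\alpha z_j<n_j\}.$$
A **chart** for a main edge is $\mathbb C^2$ with the following functions. If the edge is non-flat, $F=x^{a_i}y^{a_j}$ and $G=x^{b_i}y^{b_j}$. If it is flat,
$$Z=x^{z_i}y^{z_j},\qquad U=\kappa\exp\Big(\sum_{\alpha\in A_{ij}}c_\alpha x^{\alpha z_i}y^{\alpha z_j}+x^{n_i}y^{n_j}\Big), \tag{PC1}$$
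where $\kappa$ and all the $c_\alpha$ are nonzero. By (C1) and (C2), every chart satisfies (CN1).

The **$i$-truncation** of a chart is obtained by omitting the terms with $\alpha z_i>n_i$. A non-flat chart is its own truncation. We shall use the following fact, which is seen by taking logarithms.

**(PC2)** Two functions $\varepsilon x^ay^b$ and $\varepsilon' x^cy^d$ with $ad\ne bc$ become $x^ay^b$ and $x^cy^d$ after multiplying $x$ and $y$ by suitable units.

A **piece** for a main vertex $i$ consists of:

- a germ of a smooth surface along a projective line $E_i$, together with its side limbs if $i$ is a hinge;
- a curve germ $E_j$ transversal to $E_i$ for each main edge $ij$;
- meromorphic functions $F,G$ such that the divisors of $F,G,\Theta$ are those prescribed by the diagram.

We also require that, near each main corner, the piece be isomorphic to the $i$-truncation of a chart.

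**Lemma (PC3).** *Every main vertex has a piece. The chart at any one of its main edges can be prescribed.*

*Proof.* We work on the line bundle $\mathcal O(-w)$ over $\mathbb P^1$, with coordinates $(t,x)$ and $(1/t,xt^w)$, and with zero section $E_i$. If $\sum c_j=wc$, the divisor of $x^c\prod(t-t_j)^{c_j}$ does not involve the fibre $t=\infty$. In the first two cases $w=w_i$, the $E_j$ are fibres $t=t_j$, and all chosen points are finite.

*Case 1: $n_i=0$.* By (C3) and (RC1), choose the $t_j$ so that $\eta=\sum\Delta_{ij}\,dt/(t-t_j)$ has order $n_j-1$ at each $t_j$. Let $F$ and $G$ be nonzero constant multiples of
$$x^{a_i}\prod(t-t_j)^{a_j}\quad\text{and}\quad x^{b_i}\prod(t-t_j)^{b_j}.$$
Then $\Theta=(dx/x)\wedge\eta$, and all the divisors are correct by (DG1).

At a non-flat corner, apply (PC2) to $F$ and $G$. At a flat corner, $d\log U=\eta/z_i$, so $\log(U/\kappa)=\varepsilon(t-t_j)^{n_j}$. Apply (PC2) to this function and $Z$. The result is the $i$-truncation of a chart, since here truncation removes the whole sum in (PC1). The constant factors allow us to prescribe $\kappa$ at one corner.

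*Case 2: $i$ is collinear.* By (C4) and (RC1), choose distinct points $t_j$ and $s_1,\dots,s_{r_i}$ such that the logarithmic differential $\eta$ of the multivalued function
$$h=\prod_{j\text{ not free}}(t-t_j)^{\mu_{ij}}\prod_a(t-s_a)$$
has order $\mu_{ij}-1$ at $t_j$ for each free $j$. Put $Z_\alpha=x^{\alpha z_i}\prod_j(t-t_j)^{\alpha z_j}$. The function
$$W=Z_{\alpha_i}h=x^{n_i}\prod_{j\text{ not free}}(t-t_j)^{n_j}\prod_{j\text{ free}}(t-t_j)^{\alpha_iz_j}\prod_a(t-s_a)$$
is single-valued and holomorphic, its $t$-degree being $w_in_i$.

Let $A$ be the set of $\alpha\in\Lambda$ such that $i$ is $\alpha$-high and one, hence every, edge at $i$ is $\alpha$-open. For $\alpha\in A$, the function $Z_\alpha$ is also single-valued and holomorphic. With nonzero constants $c,c',c'_\alpha,\kappa$, put
$$Z=cZ_1,\qquad U=\kappa\exp\Big(\sum_{\alpha\in A}c'_\alpha Z_\alpha+c'W\Big).$$
Then $\Theta=c'z_iW\,(dx/x)\wedge\eta$. This has order $n_i-1$ along $E_i$, order $n_j-1$ along $E_j$, and no other zeros or poles.

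At a non-free corner, $W=\varepsilon x^{n_i}(t-t_j)^{n_j}$. At a free corner, for suitable local branches,
$$W=h(t_j)Z_{\alpha_i}+\varepsilon x^{n_i}(t-t_j)^{n_j},\qquad h(t_j)\ne0 .$$
Apply (PC2) to $Z$ and to $c'\varepsilon x^{n_i}(t-t_j)^{n_j}$. Each $Z_\alpha$ that appears is a constant times a branch of $Z^\alpha$, so it becomes a constant times a monomial. The exponents obtained are those in $A$, together with $\alpha_i$ if $j$ is free. These are exactly the $\alpha\in A_{ij}$ with $\alpha z_i\le n_i$. So we have the $i$-truncation of a chart.

To prescribe the chart at $ij$, start with $c=c'=1$. Substitute $\nu y$ for $y$, and change $c,c'$ to $\nu^{-z_j},\nu^{-n_j}$. This preserves the normal form. If $j$ is free, it multiplies the nonzero coefficient $c_{\alpha_i}$ by $\nu^{-\mu_{ij}}$, so that coefficient can be given any nonzero value. Then choose $\kappa$ and the $c'_\alpha$ to match the remaining constants.

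*Case 3: $i$ is a hinge.* Call its non-null neighbours $1$ and $2$. We have $z_2=-z_1$, and $n_i>0$ by (C2).

In the original resolution, blow down the side limbs. Then $E_i$ has self-intersection $-w\le0$, since it is a component of a fibre. Near the image of a side limb, the divisor of $\Theta$ is $(n_i-1)E_i$ plus an effective divisor coming from $H$.

On $\mathcal O(-w)$, assign distinct points $t=s\ne0,\infty$ of $E_i$ to the side limbs. At each $s$, imitate the blowups of the limb, choose transversal curve germs for its arrows, and project them down with their multiplicities in $H$. The resulting divisor is defined by a monic $Q_s\in\mathbb C\{x\}[t]$ with $Q_s(0,t)=(t-s)^{k_s}$. Adjunction on the blown-down original surface gives
$$n_1+n_2+\sum k_s=wn_i .$$
Put
$$Z=t^{z_1},\qquad U=\kappa e^u,\qquad u=\int_0^x\xi^{n_i-1}t^{n_1}\prod_sQ_s(\xi,t)\,d\xi .$$
Then $\Theta=z_1x^{n_i-1}t^{n_1-1}\prod Q_s\,dt\wedge dx$.

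At $t=0$ we have $u=\varepsilon x^{n_i}t^{n_1}$. At $t=\infty$, since $w\ge0$ and the $Q_s$ are monic, we have $u=\varepsilon(xt^w)^{n_i}(1/t)^{n_2}$. Both sets $A_{ij}$ are empty, so (PC2) gives charts at both corners, with $\kappa$ arbitrary. Finally perform the blowups at the points $s$. They restore the side limbs with the correct labels. ∎

## Section 6: Gluing

**Lemma (GL1).** *The given diagram is a diagram of $(F,G,J(F,G))$ for some convergent $F,G$ over $\mathbb C$. It is also realized in this way, by formal $F,G$, over every uncountable $k$.*

*Proof.* Start at any main vertex and choose a piece. Complete its truncations to charts by giving nonzero values to the missing coefficients. By (PC3), choose pieces for the adjacent main vertices which fit these charts, and continue outwards. Since the diagram is a tree, each new piece has to fit only one chart chosen earlier.

Consider a flat main edge $ij$ with $i$ a vertex. Let $\psi$ be the sum of the terms omitted in the $i$-truncation. It is divisible by $x^{n_i+1}$. So, by (C2), near a small circle $\{x=0,\ |y|=\text{const}\}$ there is a holomorphic function $\sigma$, vanishing on $x=0$, with
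$$\exp\big((z_in_j-z_jn_i)\sigma\big)=1+\frac{\psi}{x^{n_i}y^{n_j}} .$$
The map
$$(x,y)\mapsto(xe^{-z_j\sigma},\,ye^{z_i\sigma}) \tag{GL2}$$
is biholomorphic near the circle and is the identity on $x=0$. It preserves $Z$ and every $x^{\alpha z_i}y^{\alpha z_j}$, and it pulls $x^{n_i}y^{n_j}$ back to $x^{n_i}y^{n_j}+\psi$. Hence it pulls the functions of the truncation back to those of the chart. For a non-flat edge we use the identity map instead.

Remove from each piece the part near small discs about its main corners. For each main edge insert a neighbourhood of a small coordinate cross in its chart, attached along the circles by (GL2). As in ordinary plumbing, a thin neighbourhood of the resulting curve is a smooth complex surface $M$.

This surface contains the required tree of projective lines and arrows. It carries meromorphic functions $F,G$ for which the divisors of $F,G,\Theta$ are as prescribed. Thus (DG1) holds on $M$. It determines the self-intersections, by its first equation at non-null vertices and by its second at hinges. So they are the given ones.

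We can therefore blow down $M$ in the same order as the original resolution. In the analytic setting we reach a smooth point, at which $F$ and $G$ are holomorphic and vanish.

In the meromorphic setting we reach a smooth rational curve of self-intersection zero. Such a curve has a neighbourhood isomorphic to $\mathbb P^1\times(\text{disc})$, in which it is a fibre [Sa]. The image of the arrow $\infty$ meets it transversally. So we can choose coordinates in which these two curves are $X=0$ and $Y=\infty$. As $F$ and $G$ have no other poles, they belong to $\mathbb C\{X\}[X^{-1}][Y]$.

In both settings $\Theta=J(F,G)\,dX\wedge dY/FG$, which proves the first assertion. The functions, their branches and the blowups are defined over a countable algebraically closed subfield of $\mathbb C$. That field embeds in every uncountable $k$. ∎

## Section 7: Types of the Derivative

**Theorem (DT1).** *Let $k$ be uncountable, let $F\in R\setminus k((X))$, and let $0\ne H\in R$. The following are equivalent.*

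*(DT1.1) For some $\tilde F\in R$, the triples $(F,X,H)$ and $(\tilde F,X,\tilde F_Y)$ have the same type.*

*(DT1.2) The leading $Y$-coefficients of $F$ and $H$ have the same $X$-order, and $N(H,B)=N(F,B)-1$ for every disc $B$ containing a root of $F$.*

*Proof.* That (DT1.1) implies (DT1.2) is the Kuo–Lu count [KL], in the form [AA, Lemma (SP71)].

Assume (DT1.2), and take $G=X$. No vertex is null, so the pair is tame. By (DG2), $\delta=S(H,\cdot)-S(F,\cdot)+\lambda$. Call a component *rooted* if it lies on a path from $\infty$ to an arrow of $F$.

Along such paths $\delta$ has slope zero, and it vanishes for $\lambda\ll0$. So $n=0$ on rooted components, including the arrows. Also $S(F,\cdot)$ strictly increases along these paths, so their edges are non-flat. Along any other edge, directed away from $\infty$, $S(F,\cdot)$ is constant and $\delta$ has slope $1+N(H,\cdot)>0$. This gives (C1) and (C2).

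At a rooted vertex, only the neighbour towards $\infty$ has $\Delta_{ij}>0$. So (C3) follows from (RC2).

Any other vertex $i$ is collinear, with $\mu_{ij}=n_j-n_ie_j/e_i$. This is negative for the neighbour towards $\infty$ and positive for the others. On an ordinary limb not containing $\infty$, all the numbers $\alpha_iz_l=n_ie_l/e_i$ are nonnegative integers. So the neighbour in that limb is free.

By (DG3), the number $p_0$ of non-free neighbours is therefore at most two. Now (RC3) gives
$$r_i=2-p_0+\sum_{j\text{ free}}(\mu_{ij}-1)\ge0,$$
and (C4) follows from (RC2).

By (GL1), the diagram is realized by a pair $(\tilde F,\tilde G)$ and its jacobian. The function $\tilde G$ has the same divisor as $X$, so it is an element of order one in $k[[X]]$. Taking it as the new variable $X$ turns the jacobian into $-\tilde F_Y$. ∎

**Remark (DT2).** So the Derivative Factorization Theorem [AA, (DF1)] admits no refinement depending only on the contact structure of $F$. Subject to the known counts, its factors can have any characteristic exponents, contacts and multiplicities, independently of one another.

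## Section 8: Types of the Jacobian

Lemmas (CN2), (CN5) and (GL1) give the main result.

**Theorem (JT1).** *Let $(F,G,H)$ be a triple in the meromorphic or the analytic setting.*

*(JT1.1) If it has the same type as some $(\tilde F,\tilde G,J(\tilde F,\tilde G))$, then each of its diagrams satisfies (C1) to (C4).*

*(JT1.2) Conversely, suppose that $k$ is uncountable and $(F,G)$ is tame; tameness always holds in the analytic setting. If one diagram of the triple satisfies (C1) to (C4), then the triple has the same type as some $(\tilde F,\tilde G,J(\tilde F,\tilde G))$. For $k=\mathbb C$, we can take $\tilde F$ and $\tilde G$ convergent.*

**Remark (JT2).** The degree formula of [AA] follows from (C1) alone. Let $J=J(F,G)$, and let $\delta'$ denote the left slope of $\delta$. By (DG2),
$$N(J,B)=N(FG,B)-1+\delta'(B).$$
Suppose that $N(F,B)S(G,B)\ne N(G,B)S(F,B)$, and take a resolution in which $B$ is a vertex. Its edge towards $\infty$ is non-flat, so $\delta'(B)=0$. When $N(G,B)=0\ne S(G,B)$, this applies to $B$ and to its subdiscs whenever they contain a root of $F$. That is the situation of [AA, (JF1.1)].

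**Example (JT3).** Over $\mathbb C$, let $F$ and $G$ be ordinary $p$-fold points without common tangents, where $p\ge2$. Condition (C1) says that $H$ has multiplicity $2p-2$ and shares no tangent with $FG$.

At the first exceptional curve, $\rho$ consists of $p$ copies each of $p$ and $-p$, so $\deg\rho=p$. Thus (C3) says that every tangent of $H$ has multiplicity less than $p$. On the limbs over these tangents, (C2) and (C4) hold by the argument in the proof of (DT1), with a local equation of that curve in place of $X$.

Hence a germ is equisingular to the jacobian of such a pair if and only if it has multiplicity $2p-2$ and each of its tangents has multiplicity less than $p$.

**Example (JT4).** This example shows that (C4) is not local. Let $y$ run over the four series $\pm X\pm X^2$, and put
$$F=X^2(Y^3-1)\prod_y(Y-y),\qquad G=X^2\prod_y(Y-y-X^7),$$
$$H=X^3\prod_{c=2}^6(Y-X-cX^2)(Y+X-cX^2).$$
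The minimal diagram has one vertex at each of the levels $0$ and $1$, two at level $2$, and four at each of the levels $3,\dots,7$. At each of them $v=(z,z)$, with the following values.

| level | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $z$ | 2 | 6 | 8 | 9 | 10 | 11 | 12 | 13 |
| $n$ | 0 | 3 | 5 | 4 | 3 | 2 | 1 | 0 |

Conditions (C1) and (C2) are read off from the table, and (C3) holds by (RC2). At the vertex $i$ of level $1$ we have $\alpha_i=1/2$, and the $\mu_{ij}$ are $-1,1,1$. These are integers, and (C4) would hold at $i$ if the two upper neighbours were free.

However, both are $\frac12$-high, and each has a neighbour with $\alpha_iz=9/2$. So neither is free, and $r_i=-1$. Hence $(F,G,H)$ is not of jacobian type, because of vertices two steps away from $i$.

**Remark (JT5).** Tameness cannot be dropped from (JT1.2). Take $F=G=Y^2-1$ and $H=(Y^2-1)(Y-1)$. The diagram has a single vertex, which is null with $n=1$, and three arrows with $n=1,0,0$. Conditions (C1) and (C2) hold, and (C3) and (C4) are vacuous.

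Any pair of the same type as $(F,G)$ has the form $(fP,gP)$, with $f,g\in k((X))$ and $P$ quadratic with distinct roots. Its jacobian is $(f_Xg-fg_X)PP_Y$. Unlike $H$, this is either zero or has a root which is not a root of $P$. We do not know a complete set of conditions at nodes where both strengths vanish.
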